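\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of harmonic functions]{Optimal regularity of harmonic functions of subordinate Brownian motions}
\author{Claude}
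\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain optimal interior estimates for harmonic functions of subordinate Brownian motions, with no assumption on the subordinator or on the dimension. Bounded harmonic functions satisfy the classical Schwarz lemma with the classical constant, and this remains true for all isotropic unimodal L\'evy processes. At distance $\delta$ from the boundary, their derivatives of order $k$ are at most $c(d)\,(\sqrt2\,k/(e\delta))^k\|f\|_\infty$. This is sharp for every $k$, up to the factor $c(d)$. We also find the largest complex domain to which all harmonic functions extend holomorphically.
\end{abstract}

\section{Introduction}

We study the regularity of harmonic functions of operators
\begin{equation}\label{eq:op}
 \cL f(x)=b\,\Delta f(x)+\mathrm{p.v.}\int_{\R^d}\big(f(x+h)-f(x)\big)\,j(|h|)\,dh ,
\end{equation}
where $b\ge0$, $j\ge 0$ is decreasing and $\int(1\wedge|h|^2)j(|h|)\,dh<\infty$. These are the generators of the isotropic unimodal L\'evy processes. We always assume $\cL\neq0$.

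If $b=0$ and $j(r)$ is comparable to $r^{-d-\alpha}$ with $\alpha\in(0,2)$, H\"older estimates follow from a bound of Krylov--Safonov type \cite{BL}. For weaker singularities that bound can be false \cite{Mi}, and the known regularity estimates depend on $j$. Our aim is to find the best estimates that hold for all the processes at once.

The main class of processes is the following. Let $S$ be a non-zero subordinator with Laplace exponent $\phi$, and let $W$ be an independent Brownian motion in $\R^d$ with generator $\Delta$. The subordinate Brownian motion $X_t=W(S_t)$ has the generator $-\phi(-\Delta)$, which is of the form \eqref{eq:op}.

{\bf Example 1:} The exponent $\phi(\lambda)=\lambda^{\alpha/2}$, $\alpha\in(0,2]$, gives the isotropic stable process.

{\bf Example 2:} The exponent $\phi(\lambda)=\log(1+\lambda^{\alpha/2})$ gives the geometric stable process, called the variance gamma process when $\alpha=2$. Here $j(r)$ is comparable to $r^{-d}$ near zero.

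{\bf Example 3:} The L\'evy measure of $S$ may be finite or purely atomic, and $\phi$ need not satisfy any scaling condition. In this generality even the Harnack inequality can fail \cite{MM}.

A Borel function $f\colon\R^d\to\R$ is called harmonic in an open set $D$ if, for every open $V\Subset D$,
\[
 f(x)=\E_xf(X_{\tau_V}),\qquad x\in V,
\]
with an absolutely convergent expectation. Here $\tau_V=\inf\{t\ge0\colon X_t\notin V\}$.

Mimica \cite{Mi} worked under the following hypothesis.
\begin{itemize}
\item[{\bf (M)}] The L\'evy and potential measures of $S$ have decreasing densities, and $\phi'$ varies regularly at infinity with index $\frac\alpha2-1$ for some $\alpha\in[0,1)$.
\end{itemize}
For $d\ge3$, $r<\frac14$ and bounded $f$ harmonic in $B_{4r}(0)$ he proved that
\begin{equation}\label{eq:mimica}
 |f(x)-f(y)|\le c\,\|f\|_\infty\frac{\phi(r^{-2})}{\phi(|x-y|^{-2})},\qquad x,y\in B_{r/4}(0).
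\end{equation}
In Example 2 this is a logarithmic modulus of continuity.

Several stronger results have appeared since. Scale invariant Harnack inequalities were proved in \cite{KiM,Gr}, and estimates similar to \eqref{eq:mimica} for measurable kernels in \cite{KaM}. Kulczycki and Ryznar \cite{KR} obtained gradient estimates for non-negative harmonic functions, assuming the scale invariant Harnack inequality and some regularity of $j$. Their theorem covers Example 2. Grzywny and Kwa\'snicki \cite[Theorem 1.7 and Remark 1.8]{GK} showed that bounded harmonic functions of every subordinate Brownian motion are $C^\infty$. Their bounds depend in an unspecified way on the process, the order of the derivative and the distance to the boundary. Real analyticity has been proved for equations with fractional Laplacians \cite{DFSS}, and for kernels close to that of a fractional Laplacian of order greater than one \cite{Bl}.

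To state our main theorem, let $\omega$ be equal to $\sgn x_1$ outside $B_1(0)$ and to the classical Poisson integral of $\sgn x_1$ inside. Put
\[
 \omega_d(s)=\omega(se_1),\qquad \kappa_d=\omega_d'(0)=\frac{2\,\Gamma(\frac d2+1)}{\sqrt\pi\,\Gamma(\frac{d+1}2)} .
\]
For instance, $\omega_1(s)=s$ and $\omega_2(s)=\frac4\pi\arctan s$ for $0\le s<1$. We write $\delta_D(x)=\dist(x,D^c)$.

\begin{Thm}\label{tm:main}
Let $X$ be any subordinate Brownian motion in $\R^d$, $d\ge1$. Let $f$ be bounded on $\R^d$ and harmonic in an open set $D$, and let $x\in D$.
\begin{itemize}
\item[(i)] For $|h|<\delta_D(x)$,
\begin{equation}\label{eq:schwarz}
 |f(x+h)-f(x-h)|\le 2\|f\|_\infty\,\omega_d\Big(\frac{|h|}{\delta_D(x)}\Big),
 \qquad |\nabla f(x)|\le\kappa_d\,\frac{\|f\|_\infty}{\delta_D(x)} .
\end{equation}
\item[(ii)] There is a constant $c$, depending only on $d$, such that for every multi-index $\beta$ with $|\beta|=k\ge1$,
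\begin{equation}\label{eq:cauchy}
 |\partial^\beta f(x)|\le c\,\bigg(\frac{\sqrt2\,k}{e\,\delta_D(x)}\bigg)^{k}\|f\|_\infty .
\end{equation}
\end{itemize}
Part (i) holds for every isotropic unimodal L\'evy process. In that case $f$ is locally Lipschitz in $D$, and the gradient bound holds wherever $\nabla f$ exists.
\end{Thm}

In the setting of \eqref{eq:mimica} we get $|f(x)-f(y)|\le\kappa_d\|f\|_\infty|x-y|/(3r)$. This implies \eqref{eq:mimica}, because under (M) the function $s\phi(s^{-2})$ varies regularly at zero with a positive index. Part (ii) does not follow by iterating (i), since the derivatives of $f$ are not controlled outside $D$. In fact it is false for general unimodal processes (Subsection \ref{ss:uniform}).

The second theorem describes the complex extension, and it includes unbounded functions. For $z\in\C^d$ let $z^2=z_1^2+\dots+z_d^2$, and define
\begin{align*}
 \cE(D)&=\{z\in\C^d\colon |\im z|<\delta_D(\re z)\},\\
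 \cE^*(D)&=\{z\in\C^d\colon (z-v)^2\notin(-\infty,0]\ \text{ for all }v\in\R^d\setminus D\}\supset\cE(D).
\end{align*}

\begin{Thm}\label{tm:holo}
Let $X$ be any subordinate Brownian motion in $\R^d$, $d\ge1$, let $f$ be harmonic in an open set $D$, and let $q\in(0,1)$.
\begin{itemize}
\item[(i)] The restriction of $f$ to $D$ extends to a holomorphic function $F$ on $\cE(D)$.
\item[(ii)] If $f\ge0$ on $\R^d$ and $B_r(x)\subset D$, then
\[
 |F(z)|\le \frac{c(d,q)}{r^d}\int_{B_r(x)}f(y)\,dy\qquad\text{whenever }\ |\re z-x|+|\im z|\le qr .
\]
\item[(iii)] If $\phi$ is a complete Bernstein function and $f$ is bounded, then $F$ extends holomorphically to $\cE^*(D)$, and
\[
 |\partial^\beta f(x)|\le c(d,q)\,|\beta|!\,(q\,\delta_D(x))^{-|\beta|}\|f\|_\infty,\qquad x\in D.
\]
\end{itemize}
\end{Thm}

The estimate in (ii) has no tail term. Whenever the scale invariant Harnack inequality holds, it gives $|\partial^\beta f(x)|\le c^{|\beta|}|\beta|!\,r^{-|\beta|}f(x)$. For subordinate Brownian motions this extends the theorem of \cite{KR} to derivatives of all orders.

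Part (iii) applies to Examples 1 and 2. If $D$ is a ball and $d\ge2$, then $\cE^*(D)$ is the Lie ball, which is already the maximal domain of extension for classical harmonic functions \cite{Si}.

The third theorem shows that these results cannot be improved.

\begin{Thm}\label{tm:sharp}
Let $d\ge1$.
\begin{itemize}
\item[(i)] Brownian motion attains equality in both estimates \eqref{eq:schwarz}. Neither $\omega_d$ nor $\kappa_d$ can be decreased in the class of subordinators satisfying {\rm(M)} with $\alpha=0$.
\item[(ii)] There are an absolute constant $c'>0$, a subordinator, a half-space $D$ and a bounded function $f\neq0$ harmonic in $D$ such that, for every $k\ge1$ and some $x^{(k)}\in D$,
\[
 |\partial_1^kf(x^{(k)})|\ge c'\bigg(\frac{\sqrt2\,k}{e\,\delta_D(x^{(k)})}\bigg)^{k}\|f\|_\infty .
\]
\item[(iii)] For every $\alpha\in(0,1)$ there is a subordinator satisfying {\rm(M)} with the following property. Let $D$ be the interior of its closure, and let $\Omega\subset\C^d$ be a connected open set containing a real ball $B\subset D$. If every bounded function harmonic in $D$ agrees on $B$ with a function holomorphic in $\Omega$, then $\Omega\subset\cE(D)$. For this subordinator the number $\sqrt2$ in \eqref{eq:cauchy} cannot be decreased, whatever the value of $c$.
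\end{itemize}
\end{Thm}

Optimality refers here to the whole class of processes. A particular process may do better, as Theorem \ref{tm:holo}(iii) shows. We do not determine the best constant $c$ in \eqref{eq:cauchy}.

Let us describe the method. We use no estimates of Green functions or Poisson kernels of $X$. Instead we stop $X$ when the subordinator first reaches the exit time of $W$ from $V$. At all earlier times $X$ is in $V$, so the mean value property can be applied. Averaging over the overshoot of $S$ shows that $f$ is a time slice of a solution of the heat equation with the same bound. Thus the subordinator affects only the lateral boundary values.

This stopping time is the lifetime of the subordinate killed process, which Song and Vondra\v cek \cite{SV1,SV2} compared with the killed subordinate process. Holomorphic extension of solutions of the heat equation to $\cE(D)$ is known, see \cite{SW} and the references there. We prove the quantitative versions that we need. For the Laplacian, \eqref{eq:schwarz} is the harmonic Schwarz lemma \cite[Chapter 6]{ABR}. We extend it by a maximum principle for odd functions, a tool used for non-local operators in \cite{JW} and, in probabilistic form, in \cite{KR}.

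Section \ref{sec:prelim} collects standard facts. The reduction to the heat equation is carried out in Section \ref{sec:sub}, and its solutions are estimated in Section \ref{sec:cal}. Section \ref{sec:diff} deals with unimodal processes. Theorems \ref{tm:main} and \ref{tm:holo} are proved in Section \ref{sec:reg}. The examples in Section \ref{sec:ex} prove Theorem \ref{tm:sharp}.

{\bf Notation.} We abbreviate $B_r=B_r(0)$, and we write $V\Subset D$ if $\overline V$ is a compact subset of $D$. The space $C_b^\infty$ consists of the smooth bounded functions on $\R^d$ whose derivatives are all bounded. Monotonicity is meant in the weak sense. The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodal L\'evy processes}
Let $X$ have the generator \eqref{eq:op}. For bounded open $V$ and $g\in C_b^\infty$ we have $\E_x\tau_V<\infty$ and Dynkin's formula
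\begin{equation}\label{eq:dynkin}
 \E_xg(X_{\tau_V})-g(x)=\E_x\int_0^{\tau_V}\cL g(X_s)\,ds .
\end{equation}
Hence $g\in C_b^\infty$ is harmonic in $D$ if and only if $\cL g=0$ in $D$. Every bounded function harmonic in $D$ is continuous in $D$, by \cite[Theorem 1.7]{GK} with $N=0$.

Let $A_Rg(x)$ be the average of $g$ over $B_R(x)$. Since $j$ is decreasing, there is a measure $n$ on $(0,\infty)$ with $j(s)=\int_{(s,\infty)}|B_R|^{-1}n(dR)$ for almost every $s$. It satisfies $\int(1\wedge R^2)\,n(dR)<\infty$, and Fubini's theorem gives
\begin{equation}\label{eq:mix}
 \cL g=b\,\Delta g+\int_{(0,\infty)}(A_Rg-g)\,n(dR),\qquad g\in C_b^\infty .
\end{equation}

\subsection{Bernstein functions and subordinators}
We refer to \cite{Be,SSV}. The Laplace exponent of $S$ has the form
\[
 \phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt).
\]
The potential measure $U$ of $S$ has the Laplace transform $1/\phi$. For $t\ge0$ we define the passage time and the overshoot by
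\[
 L_t=\inf\{s\ge0\colon S_s\ge t\},\qquad O_t=S_{L_t}-t\ge0 .
\]

The function $\phi$ is a complete Bernstein function if $\mu$ has a completely monotone density $\mu(t)$. In that case $U(dt)=u_0\delta_0(dt)+u(t)\,dt$ with $u$ completely monotone. By \cite[Proposition III.2, Theorems III.4 and III.5]{Be} we then have, for $t>0$,
\begin{equation}\label{eq:over}
\begin{aligned}
 \P(O_t\in ds)&=b\,u(t)\,\delta_0(ds)+\ell(t,s)\,ds,\\
 \ell(t,s)&=u_0\,\mu(t+s)+t\int_0^1u(\theta t)\,\mu\big((1-\theta)t+s\big)\,d\theta .
\end{aligned}
\end{equation}

\subsection{Caloric functions}\label{ss:cal}
Let $p_t(z)=(4\pi t)^{-d/2}e^{-z^2/(4t)}$ for $z\in\C^d$. Let $P_t$ be the convolution with $p_t$ on $\R^d$, and let $P_0$ be the identity. We denote by $T_V$ the exit time of $W$ from $V$.

It is convenient to reverse time. We call $w\in C^\infty([0,\infty)\times V)$ \emph{caloric in $V$} if $\partial_tw+\Delta w=0$. If $V$ is bounded and $H$ is a bounded Borel function on $[0,\infty)\times\partial V$, then
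\begin{equation}\label{eq:w}
 w(t,x)=\E_xH(t+T_V,W_{T_V})
\end{equation}
is caloric in $V$ (see \cite{Do}). Smoothness at $t=0$ follows by extending $H$ by zero to negative times.

The sets $\cE(D)$ and $\cE^*(D)$ have a simple geometric description. We have
\[
 (z-v)^2=|\re z-v|^2-|\im z|^2+2i\langle\im z,\re z-v\rangle .
\]
So $z\in\cE(D)$ if and only if $D$ contains the closed ball $\{v\colon|v-\re z|\le|\im z|\}$. Likewise, $z\in\cE^*(D)$ if and only if $D$ contains the part of this ball where $v-\re z$ is orthogonal to $\im z$. It follows that both sets are open, and that each compact subset of $\cE(D)$ lies in $\cE(V)$ for some $V\Subset D$. The same is true for $\cE^*$. Both sets contain the segment from any of their points $z$ to $\re z$. Hence holomorphic extensions to them are unique, and it suffices to construct them for all $V\Subset D$.

\section{Subordinators and their overshoots}\label{sec:sub}

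In this section $X$ is an arbitrary subordinate Brownian motion and $V$ is a bounded open set.

\begin{Prop}\label{prop:over}
Let $g$ be a Borel function which is non-negative or bounded. Put $h(x)=\E_xg(X_{\tau_V})$ for $x\in\R^d$, and $H(t,y)=\E[P_{O_t}h(y)]$. Then
\[
 h(x)=\E_xH(T_V,W_{T_V}),\qquad x\in V .
\]
\end{Prop}

\begin{proof}
Write $T=T_V$ and $\sigma=L_T$. Let $\mathcal G_s$ be generated by the stopped paths $S_{\cdot\wedge s}$ and $W_{\cdot\wedge S_s}$. Conditionally on $S$, the process $W_{S_s+\cdot}-W_{S_s}$ is a Brownian motion independent of $W_{\cdot\wedge S_s}$. Moreover, $S_{s+\cdot}-S_s$ is independent of $\mathcal G_s$. Hence $X_{s+\cdot}-X_s$ is independent of $\mathcal G_s$, and $X$ has the strong Markov property in this filtration.

Since $\{\sigma\le s\}=\{T\le S_s\}\in\mathcal G_s$, the finite random time $\sigma$ is a stopping time. If $s<\sigma$, then $S_s<T$ and so $X_s\in V$. Thus $\sigma\le\tau_V$, and the strong Markov property gives
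\[
 h(x)=\E_xh(X_\sigma)=\E_xh\big(W(T+O_T)\big).
\]
The process $W_{T+\cdot}-W_T$ is a Brownian motion independent of $(T,W_T,S)$. Therefore the last expectation equals $\E_x[P_{O_T}h(W_T)]$. It remains to use the independence of $S$ and $(T,W_T)$.
\end{proof}

\begin{Cor}\label{cor:slice}
Let $f$ be bounded and harmonic in $D$, and let $V\Subset D$. There is a function $w$ caloric in $V$ such that $w(0,\cdot)=f$ in $V$ and $|w|\le\|f\|_\infty$.

If $\phi$ is a complete Bernstein function, then in addition each $w(\cdot,x)$ extends holomorphically to $\{\re t>0\}$, with
\begin{equation}\label{eq:sector}
 |w(t,x)|\le\frac{|t|}{\re t}\,\|f\|_\infty .
\end{equation}
\end{Cor}

\begin{proof}
Apply Proposition \ref{prop:over} with $g=f$, so that $h=f$ on $\R^d$, and define $w$ by \eqref{eq:w}. This proves the first claim.

A completely monotone function $m$ is holomorphic in $\{\re t>0\}$, and $|m(t)|\le m(\re t)$ there. So $\ell(t,s)$ in \eqref{eq:over} is holomorphic in $t$, and $|\ell(t,s)|\le\frac{|t|}{\re t}\,\ell(\re t,s)$. For real $t$ the measure \eqref{eq:over} has mass one. Hence
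\[
 H(t,y)=b\,u(t)f(y)+\int_0^\infty \ell(t,s)P_sf(y)\,ds
\]
is holomorphic in $t$ and satisfies the bound \eqref{eq:sector}. Both properties pass to $w$, because $|t+T_V|/\re(t+T_V)\le|t|/\re t$.
\end{proof}

\section{Estimates of caloric functions}\label{sec:cal}

Let $V$ be a bounded open set, and let $w$ be bounded and caloric in $V$. Take $V'\Subset V$ and $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $V'$. Define
\[
 K_t(z,y)=\Big(\frac{\nabla\chi(y)\cdot(z-y)}{t}+\Delta\chi(y)\Big)p_t(z-y),\qquad z\in\C^d,\ y\in\R^d .
\]
This kernel vanishes for $y\in V'$. Integration by parts shows that
\[
 \frac d{dt}\int\chi(y)w(t,y)p_t(x-y)\,dy=-\int K_t(x,y)w(t,y)\,dy .
\]
Consequently, for $x\in V'$ and every $\tau>0$,
\begin{equation}\label{eq:rep}
 w(0,x)=\int\chi(y)w(\tau,y)p_\tau(x-y)\,dy+\int_0^\tau\!\!\int K_t(x,y)w(t,y)\,dy\,dt .
\end{equation}
The first term on the right is an entire function of $x$.

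\begin{Prop}\label{prop:local}
The function $w(0,\cdot)$ has a holomorphic extension $F$ to $\cE(V)$. For every compact $Q\subset\cE(V)$ there are a finite set $N\subset V$ and a constant $c$, both depending only on $Q$ and $V$, such that if $w\ge0$, then
\[
 \sup_Q|F|\le c\sum_{x\in N}w(0,x)\qquad\text{and}\qquad \sup_Q|F|\le c\int_Vw(0,x)\,dx .
\]
\end{Prop}

\begin{proof}
Choose $V'$ with $Q\subset\cE(V')$. There is $a>0$ such that $\re(z-y)^2\ge4a$ for $z\in Q$ and $y\notin V'$. Hence $|K_t(z,y)|\le Ct^{-d/2-1}e^{-a/t}$ for $z\in Q$ and $t\le\tau$. The same argument applies to any compact subset of $\cE(V')$, so the right side of \eqref{eq:rep} is holomorphic in $\cE(V')$. This gives $F$.

Let $w\ge0$. Put $A=\supp\chi$, $\delta=\dist(A,V^c)$ and $\tau=\delta^2/(8d)$. With $I(t)=\int_Aw(t,y)\,dy$ we have
\begin{equation}\label{eq:FI}
 \sup_Q|F|\le CI(\tau)+C\int_0^\tau t^{-d/2-1}e^{-a/t}I(t)\,dt .
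\end{equation}
Let $p^V_t$ be the transition density of $W$ killed at $T_V$. Suppose that $y\in A$, $|x-y|\le\delta/2$ and $t\le\tau$. The function $s\mapsto p_s(\delta e_1)$ increases on $(0,\tau]$, so
\begin{align*}
 p^V_t(x,y)&=p_t(x-y)-\E_x\big[p_{t-T_V}(W_{T_V}-y);\,T_V<t\big]\\
 &\ge p_t(x-y)-p_t(\delta e_1)\ge\big(1-e^{-3\delta^2/(16t)}\big)p_t(x-y)\ge\tfrac12p_t(x-y).
\end{align*}
By optional stopping, $w(0,x)\ge\E_x[w(t,W_t);\,t<T_V]$. Therefore
\begin{equation}\label{eq:low}
 w(0,x)\ge\frac12\int_{A\cap B_{\delta/2}(x)}p_t(x-y)\,w(t,y)\,dy,\qquad x\in V,\ t\le\tau .
\end{equation}

Cover $A$ by balls of radius $\min(\delta/2,\sqrt a)$ with centers in a finite set $N\subset A$. Summing \eqref{eq:low} over $N$ gives $I(t)\le Ce^{a/(4t)}\sum_{x\in N}w(0,x)$. Integrating \eqref{eq:low} over $V$ gives $I(t)\le C\int_Vw(0,x)\,dx$. We insert these bounds into \eqref{eq:FI}.
\end{proof}

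Cauchy's inequalities on a fixed compact subset of $\cE(B_1)$ do not give the sharp bound for derivatives. We therefore let the cut-off depend on the order of the derivative, and the contour on time.

\begin{Prop}\label{prop:sharp}
If $w$ is caloric in $B_1$ and $|w|\le1$, then
\[
 |\partial_1^kw(0,0)|\le c(d)\,\big(\sqrt2\,k/e\big)^k,\qquad k\ge1 .
\]
\end{Prop}

\begin{proof}
For $k\le5$ apply Proposition \ref{prop:local} to $w+1$. Now let $k\ge6$. Constants in this proof depend only on $d$.

Choose $V'=B_{1-1/k}$ and $\chi$ with $|\nabla\chi|\le Ck$ and $|\Delta\chi|\le Ck^2$. Differentiate \eqref{eq:rep} at $x=0$ and let $\tau\to\infty$. The first term disappears, since $\|\partial_1^kp_\tau\|_{L^1}\to0$. With $\Sigma=\{1-\frac1k\le|y|\le1\}$ we get
\begin{equation}\label{eq:start}
 |\partial_1^kw(0,0)|\le\int_0^\infty\!\!\int_\Sigma|\partial_{z_1}^kK_t(0,y)|\,dy\,dt .
\end{equation}

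Write $t=1/(4ks)$ and $y=(y_1,y')$. We use Cauchy's formula on the circle
\[
 z=Re^{i\theta}e_1,\qquad R=\sqrt{2kt}=(2s)^{-1/2}.
\]
On this circle
\[
 \re(z-y)^2=2R^2\Big(\cos\theta-\frac{y_1}{2R}\Big)^2-R^2+\frac{|y|^2}2+\frac{|y'|^2}2 .
\]
For $y\in\Sigma$ we have $|y|^2/(8t)\ge(1-\frac2k)\frac{ks}2=\frac{ks}2-s$. Hence
\[
 |p_t(z-y)|\le Ct^{-d/2}\,e^{-|y'|^2/(8t)}\,e^{k(1-s)/2+s}\,e^{-k(\cos\theta-y_1/(2R))^2}.
\]
The factor in front of $p_t$ in the definition of $K_t$ is at most
\[
 C\big(k(1+R)/t+k^2\big)\le Ck^2(1+s).
\]
Since $|y_1|/(2R)\le\sqrt{s/2}$, Cauchy's formula yields
\[
 |\partial_{z_1}^kK_t(0,y)|\le Ck!\,(2s)^{k/2}\,k^2(1+s)\,e^{k(1-s)/2+s}\,\Theta_k(s)\,t^{-d/2}e^{-|y'|^2/(8t)},
\]
where
\begin{equation}\label{eq:theta}
 \Theta_k(s)=\sup_{|a|\le\sqrt{s/2}}\ \frac1\pi\int_0^\pi e^{-k(\cos\theta-a)^2}\,d\theta .
\end{equation}

On a sphere centered at the origin, $\sqrt2\,|y'|$ is at least the distance from $y$ to the nearer pole. So the integral of $e^{-|y'|^2/(8t)}$ over such a sphere of radius at most one does not exceed $Ct^{(d-1)/2}$. Consequently
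\[
 \int_\Sigma t^{-d/2}e^{-|y'|^2/(8t)}\,dy\le Ck^{-1}t^{-1/2}.
\]
This is also true for $d=1$, when $y'$ is absent. Finally, $t^{-1/2}|dt|=\frac12k^{-1/2}s^{-3/2}\,ds$. By \eqref{eq:start} and Lemma \ref{lem:app},
\begin{align*}
 |\partial_1^kw(0,0)|&\le Ck!\,2^{k/2}k^{1/2}\int_0^\infty(se^{1-s})^{k/2}e^s(1+s)s^{-3/2}\Theta_k(s)\,ds\\
 &\le Ck!\,2^{k/2}k^{-1/2}.
\end{align*}
Stirling's formula completes the proof.
\end{proof}

\begin{Prop}\label{prop:complete}
Suppose that each $w(\cdot,y)$ extends holomorphically to $\{\re t>0\}$ with $|w(t,y)|\le|t|/\re t$. Then $w(0,\cdot)$ extends holomorphically to $\cE^*(V)$. On a compact set $Q\subset\cE^*(V)$ the extension is bounded by a constant depending only on $Q$ and $V$.
\end{Prop}

\begin{proof}
Choose $V'$ with $Q\subset\cE^*(V')$, and let $\tau=1$. After the substitution $\sigma=1/t$, the second term in \eqref{eq:rep} becomes
\begin{equation}\label{eq:J}
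 \int_{V\setminus V'}\Big(\nabla\chi(y)\cdot(x-y)\,J_1\big((x-y)^2,y\big)+\Delta\chi(y)\,J_0\big((x-y)^2,y\big)\Big)dy,
\end{equation}
where
\[
 J_m(s,y)=(4\pi)^{-d/2}\int_1^\infty\sigma^{d/2+m-2}e^{-s\sigma/4}\,w(1/\sigma,y)\,d\sigma .
\]
Let $|\theta|<\pi/2$. In the sector between $[1,\infty)$ and the ray $1+e^{i\theta}[0,\infty)$ we have $|w(1/\sigma,y)|\le1/\cos\theta$. For $s>0$ we may therefore integrate along this ray instead. The new integral is holomorphic in the half-plane $\{\re(se^{i\theta})>0\}$, with locally uniform bounds that do not depend on $y$ or $w$.

These half-planes cover $\C\setminus(-\infty,0]$. The intersection of any two of them is convex and contains $(0,\infty)$, so the extensions agree. Thus \eqref{eq:J} is holomorphic in $\cE^*(V')$ and bounded on $Q$ as claimed.
\end{proof}

\section{Difference estimates}\label{sec:diff}

In this section $X$ is any isotropic unimodal L\'evy process. Let $\R^d_+=\{x_1>0\}$ and $x^*=(-x_1,x_2,\dots,x_d)$. We call $g$ odd if $g(x^*)=-g(x)$. Let $\cC$ be the cone of bounded odd functions that are non-negative on $\R^d_+$.

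For odd $g$ and $x\in\R^d_+$, the integral of $g$ over $B_R(x)\cap B_R(x^*)$ vanishes. Hence
\begin{equation}\label{eq:odd}
 A_Rg(x)=\frac1{|B_R|}\int_{B_R(x)\setminus B_R(x^*)}g(y)\,dy,\qquad B_R(x)\setminus B_R(x^*)\subset\R^d_+ .
\end{equation}
So $A_R$ preserves $\cC$, and so does the convolution with any radially decreasing probability density. Let $\varphi_\eps\in C_c^\infty(B_\eps)$ be such a density, and write $g_\eps=g*\varphi_\eps$.

The next lemma shows that the extremal function of the classical Schwarz lemma is a barrier for all our operators. For brevity we write $\bar\omega=\omega*\varphi_\eps$.

\begin{Lem}\label{lem:barrier}
We have $\cL\bar\omega\le0$ in $\R^d_+$.
\end{Lem}

\begin{proof}
In $\R^d_+$ the function $\omega$ is continuous and takes values in $[0,1]$. It is classically harmonic in $\R^d_+\cap B_1$ and equals $1$ in the rest of $\R^d_+$. Hence it is superharmonic in $\R^d_+$. By the reflection principle,
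\[
 P_t\omega(x)=\E_x\big[\omega(W_t);\,t<T_{\R^d_+}\big]\le\omega(x),\qquad x\in\R^d_+ .
\]
Thus $\omega-P_t\omega\in\cC$, and so $\bar\omega-P_t\bar\omega\in\cC$. Dividing by $t$ and letting $t\to0$ gives $-\Delta\bar\omega\in\cC$.

The mean of $\bar\omega$ over the sphere $\partial B_R(x)$ equals
\[
 \bar\omega(x)+\frac1d\int_0^Rs\,A_s(\Delta\bar\omega)(x)\,ds ,
\]
which is at most $\bar\omega(x)$ for $x\in\R^d_+$. Therefore $A_R\bar\omega\le\bar\omega$ in $\R^d_+$ for every $R$, and we conclude by \eqref{eq:mix}.
\end{proof}

\begin{Prop}\label{prop:diff}
Let $r>1$, and let $f$ be harmonic in $B_r$ with $|f|\le1$. Then
\[
 |f(x)-f(x^*)|\le2\,\omega(x),\qquad x\in B_1\cap\R^d_+ .
\]
\end{Prop}

\begin{proof}
Let $g(x)=\frac12(f(x)-f(x^*))$ and $0<2\eps<r-1$. By translation invariance and Fubini's theorem, $g_\eps\in C_b^\infty$ is harmonic in $B_{1+\eps}$. Hence $\cL g_\eps=0$ there. By Lemma \ref{lem:barrier}, the odd function $v=g_\eps-\bar\omega$ satisfies
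\begin{equation}\label{eq:sub}
 \cL v\ge0\quad\text{in }\R^d_+\cap B_{1+\eps}.
\end{equation}
The function $(\omega-g)\mathbf 1_{B_1^c}$ belongs to $\cC$, and its convolution with $\varphi_\eps$ equals $-v$ outside $B_{1+\eps}$. So $v\le0$ in $\R^d_+\setminus B_{1+\eps}$.

We claim that $v\le0$ in $\R^d_+$. If $n=0$ in \eqref{eq:mix}, this is the classical maximum principle. Let $n\ne0$, and suppose that $m=\sup_{\R^d_+}v>0$. The supremum is attained on a compact subset of $\R^d_+\cap B_{1+\eps}$. Let $x$ be a point of this subset with the largest first coordinate. Then $\Delta v(x)\le0$.

The set $B_R(x)\setminus B_R(x^*)$ contains an open set of points $y$ with $y_1>x_1$, and at such points $v<m$. By \eqref{eq:odd}, $A_Rv(x)<m=v(x)$ for every $R>0$. Now \eqref{eq:mix} gives $\cL v(x)<0$, which contradicts \eqref{eq:sub}. This proves the claim.

Since $f$ and $\omega$ are continuous in $B_1$, letting $\eps\to0$ gives $g\le\omega$ in $B_1\cap\R^d_+$. The same argument applies to $-f$.
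\end{proof}

\section{Regularity of harmonic functions}\label{sec:reg}

We will use Banach's theorem \cite{Ba} that a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. It gives
\begin{equation}\label{eq:banach}
 |\partial^\beta f(x)|\le\sup_{|\xi|=1}|\partial_\xi^kf(x)|,\qquad |\beta|=k .
\end{equation}
Note also that if $w$ is caloric, then so is $w(r^2t,x+rOy)$ for $r>0$ and orthogonal $O$. This change of variables preserves \eqref{eq:sector}.

\begin{proof}[Proof of Theorem \ref{tm:holo}]
(i) Let $V\Subset D$. In $V$ we have $f=h_+-h_-$, where $h_\pm(x)=\E_xf^\pm(X_{\tau_V})$ are finite at every point. Let $h$ be one of these two functions, and let $H\ge0$ be given by Proposition \ref{prop:over}. Define $w_n$ by \eqref{eq:w} with $H\wedge n$ in place of $H$. Then $w_n$ is bounded, non-negative and caloric, and $w_n(0,\cdot)$ increases to $h$ in $V$.

By Proposition \ref{prop:local}, the extensions $F_n$ of $w_n(0,\cdot)$ satisfy
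\[
 \sup_Q|F_n|\le c\sum_{x\in N}h(x)<\infty
\]
for every compact $Q\subset\cE(V)$. By Montel's theorem, a subsequence converges to a holomorphic extension of $h$ to $\cE(V)$. Since $V\Subset D$ is arbitrary, (i) follows.

(ii) Take $V=B_{(1+q)r/2}(x)$ in the preceding argument, so that $h_+=f$ in $V$. The set of points $z$ in the statement is a compact subset of $\cE(V)$. Rescale $V$ to the unit ball, apply the second estimate of Proposition \ref{prop:local} to $w_n$, and pass to the limit.

(iii) The extension is given by Corollary \ref{cor:slice} and Proposition \ref{prop:complete}. The set
\[
 \{\zeta\xi\colon\zeta\in\C,\ |\zeta|\le q,\ \xi\in\R^d,\ |\xi|=1\}
\]
is a compact subset of $\cE^*(B_1)$. After rescaling $B_r(x)$ to $B_1$ for $r<\delta_D(x)$, Cauchy's inequality in $\zeta$ and \eqref{eq:banach} give the estimate with $r$ in place of $\delta_D(x)$. Now let $r\uparrow\delta_D(x)$.
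\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
(i) Let $X$ be isotropic unimodal, and let $|h|<r<\delta_D(x)$. The class of such processes is invariant under rotations and dilations. We map $B_r(x)$ onto $B_1$ so that $x+h$ goes to $(|h|/r)e_1$. Proposition \ref{prop:diff} then gives
\[
 |f(x+h)-f(x-h)|\le2\|f\|_\infty\,\omega_d(|h|/r).
\]
Letting $r\uparrow\delta_D(x)$ proves the first estimate in \eqref{eq:schwarz}.

Suppose that $\delta_D\ge\delta>0$ on a segment $[x,y]$. Dividing it into $m$ equal parts, we obtain
\[
 |f(x)-f(y)|\le2m\|f\|_\infty\,\omega_d\Big(\frac{|x-y|}{2m\delta}\Big)\longrightarrow\kappa_d\|f\|_\infty\frac{|x-y|}{\delta},\qquad m\to\infty .
\]
This proves the Lipschitz property and the gradient bound. For subordinate Brownian motions $f$ is smooth in $D$ by Theorem \ref{tm:holo}.

(ii) Let $r<\delta_D(x)$ and $|\xi|=1$. Apply Corollary \ref{cor:slice} with $V=B_r(x)$. After a rotation and a dilation, Proposition \ref{prop:sharp} gives
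\[
 |\partial_\xi^kf(x)|\le c(d)\bigg(\frac{\sqrt2\,k}{e\,r}\bigg)^k\|f\|_\infty .
\]
Let $r\uparrow\delta_D(x)$ and use \eqref{eq:banach}.
\end{proof}

\section{Examples}\label{sec:ex}

The first three subsections prove the three parts of Theorem \ref{tm:sharp}.

\subsection{Brownian motion and variance gamma processes}
For $\phi(\lambda)=\lambda$, the choice $D=B_1$, $x=0$, $f=\omega$ and $h=se_1$ gives equality in \eqref{eq:schwarz}.

The exponents $\phi_n(\lambda)=n\log(1+\lambda/n)$ satisfy (M) with $\alpha=0$. Let $X^n$ and $\cL_n$ be the corresponding processes and generators. Fix $q\in(0,1)$ and $g\in C_c^\infty(\R^d)$ such that $|g|\le1$ and $g(x)=\omega(qx)$ in $B_1$. The functions $f_n(x)=\E_xg(X^n_{\tau_{B_1}})$ are bounded by $1$ and harmonic in $B_1$ for $X^n$.

Since $\phi_n(\lambda)\to\lambda$ and $\phi_n(\lambda)\le\lambda$, Fourier inversion shows that $\cL_ng\to\Delta g$ uniformly. Note that $\Delta g=0$ in $B_1$. Formula \eqref{eq:dynkin} for the function $\cos x_1$ gives $\E_x\tau_{B_1}\le4/\phi_n(1)$. The same formula for $g$ now shows that $f_n\to g$ uniformly in $B_1$. By \eqref{eq:cauchy} the second derivatives of $f_n$ are locally uniformly bounded, so the gradients converge as well. Thus
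\[
 f_n(se_1)-f_n(-se_1)\to2\omega_d(qs),\qquad \partial_1f_n(0)\to q\kappa_d .
\]
Letting $q\uparrow1$ proves part (i).

\subsection{A Gaussian random walk}
Let $\phi(\lambda)=1-e^{-\pi\lambda}$, so that $\cL=P_\pi-I$, and let $D=\R^d_+$. We use a function of $x_1$ alone, so we may assume that $d=1$. Take $\psi\in C_c^\infty(-1,0)$ with $\psi\ge0$ and $\int\psi=1$, and put
\[
 f=\psi'+\sum_{n\ge1}p_{n\pi}'*\psi .
\]
For $x\ne0$ the function $t\mapsto|p_t'(x)|$ is unimodal and has integral $\frac12$. On $[\pi,\infty)$ it is bounded uniformly in $x$. Hence $\sum_n|p'_{n\pi}|$ is bounded, and $f\in C_b^\infty$. Since $f-P_\pi f=\psi'$, the function $f$ is harmonic in $(0,\infty)$.

For $x>0$ and $\re\lambda\ge0$ we have $\int_0^\infty e^{-\lambda t}p_t'(x)\,dt=-\frac12e^{-\sqrt\lambda\,x}$. Poisson summation in the variable $t$ therefore gives
\[
 \sum_{n\ge1}p'_{n\pi}(x)=-\frac1{2\pi}-\frac1\pi\re\sum_{m\ge1}e^{-(1+i)\sqrt m\,x}.
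\]
Let $c_m=\int\psi(y)e^{(1+i)\sqrt m\,y}\,dy$. Then $|c_m|\le1$ and $\re c_1>0$. For $x>0$ and $k\ge1$,
\[
 f^{(k)}(x)=-\frac1\pi\re\sum_{m\ge1}c_m\big(-(1+i)\sqrt m\big)^ke^{-(1+i)\sqrt m\,x}.
\]
Choose $x^{(k)}\in[k,k+\pi]$ at which the term with $m=1$ is real. Then
\[
 \pi|f^{(k)}(x^{(k)})|\ge2^{k/2}e^{-k}\Big(|c_1|e^{-\pi}-\sum_{m\ge2}\big(\sqrt m\,e^{1-\sqrt m}\big)^k\Big).
\]
The last sum tends to zero as $k\to\infty$. Since $\delta_D(x^{(k)})\ge k$, this proves part (ii) for all large $k$. In particular, no derivative of $f$ vanishes identically on $(0,\infty)$. The finitely many remaining $k$ are thus covered by choosing suitable points and decreasing $c'$.

\subsection{A lacunary perturbation of the stable process}
Let $a=\frac\alpha2\in(0,\frac12)$, and let $\eta\in C_c^\infty(0,1)$ be non-negative and not identically zero. Put
\[
 u(t)=t^{a-1}+\eps\,u_1(t),\qquad u_1(t)=t^{d/2-2}\sum_{n\ge1}e^{-n^2}\eta(t^{-1}-2^n).
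\]
The function $u_1$ is smooth and vanishes for $t\ge\frac12$. All its derivatives are $O(t^N)$ at zero for every $N$. We fix $\eps>0$ so small that $-u'$ is positive, decreasing and log-convex.

\emph{The subordinator.} Let $\Lambda$ denote the Laplace transform. The function
\[
 \phi^\star(\lambda)=\lambda\,\Lambda u(\lambda)=\int_0^\infty(1-e^{-\lambda t})(-u'(t))\,dt
\]
is the Laplace exponent of a subordinator with an infinite L\'evy measure. We use the following result from \cite[Section 2]{KRS}: if a subordinator has a log-convex L\'evy density, then its potential measure has a decreasing convex density on $(0,\infty)$. Let $u^\star$ be this density for $\phi^\star$. Then
\[
 \phi(\lambda):=\frac1{\Lambda u(\lambda)}=\lambda\,\Lambda u^\star(\lambda)=u^\star(\infty)+\int_0^\infty(1-e^{-\lambda t})\big(-(u^\star)'(t)\big)\,dt .
\]
Here $u^\star(\infty)=\phi(0+)=0$, because $\int u=\infty$. So $\phi$ is the Laplace exponent of a subordinator with the decreasing L\'evy density $-(u^\star)'$ and the decreasing potential density $u$. Since $\Lambda u_1$ and its derivative decay faster than any power, $\phi'(\lambda)\sim a\lambda^{a-1}/\Gamma(a)$ at infinity. Thus (M) holds.

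\emph{The Green function.} It is given by $G(x)=\int_0^\infty p_t(x)u(t)\,dt=g(|x|^2)$, where
\[
 g(s)=c_1s^{a-d/2}+c_2\,\Lambda\eta(s/4)\sum_{n\ge1}e^{-n^2}e^{-2^ns/4},\qquad\re s>0,
\]
with $c_1,c_2>0$. By Hadamard's gap theorem, the unit circle is the natural boundary of $\sum e^{-n^2}\zeta^{2^n}$. The function $\Lambda\eta$ is entire and not identically zero. Hence $g$ cannot be continued across any point of the imaginary axis. Moreover, $|g(s)|\to\infty$ as $s\to0$.

Let $v\in\R^d$ and $\rho>0$. Fix an integer $N>d/2$ and cut off a continuous fundamental solution of $\Delta^N$. This gives $\varphi_1,\varphi_2\in C_c(B_\rho(v))$ such that $\Delta^N\varphi_1+\varphi_2$ is the unit mass at $v$. The functions
\[
 f_i(x)=G*\varphi_i(x)=\E_x\int_0^\infty\varphi_i(X_t)\,dt
\]
are bounded. By the strong Markov property they are harmonic outside $\overline{B_\rho(v)}$, and there
\begin{equation}\label{eq:G}
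 G(\cdot-v)=\Delta^Nf_1+f_2 .
\end{equation}

\emph{The domain.} Let $D$, $B$ and $\Omega$ be as in part (iii), and let $v\notin\overline D$. By \eqref{eq:G} with a small $\rho$, there is a function $F$ holomorphic in $\Omega$ which equals $G(\cdot-v)$ on $B$. Then $F(z)=g((z-v)^2)$ in the component $\Omega_0$ of $\Omega\cap\{\re(z-v)^2>0\}$ that contains $B$.

Suppose that $\Omega_0\ne\Omega$. Then there is $z_0\in\Omega\cap\partial\Omega_0$, and $s_0=(z_0-v)^2$ lies on the imaginary axis. If $s_0=0$, then $F$ is unbounded near $z_0$, which is impossible. If $s_0\ne0$, then $s=(z-v)^2$ can be taken as one of the holomorphic coordinates near $z_0$. The half of a small coordinate polydisc where $\re s>0$ is connected, so it lies in $\Omega_0$. Thus $F$ continues $g$ across $s_0$, which is again impossible.

We conclude that $\re(z-v)^2>0$ for all $z\in\Omega$ and $v\notin\overline D$. Such points $v$ are dense in $D^c$, so $|\im z|\le\delta_D(\re z)$ on $\Omega$. Since $\Omega$ is open, the inequality is strict. Hence $\Omega\subset\cE(D)$.

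Finally, the Taylor series of $s\mapsto G(se_1)=g(s^2)$ at $s=1$ has radius of convergence $1/\sqrt2$, the distance from $1$ to $\{\re s^2=0\}$. Suppose that \eqref{eq:cauchy} held for this process with some $A<\sqrt2$ in place of $\sqrt2$. By \eqref{eq:G} with $v=0$, the radius would then be at least $(1-\rho)/A$ for every small $\rho$. This contradiction completes the proof of Theorem \ref{tm:sharp}. \qed

\subsection{Uniformly distributed jumps}\label{ss:uniform}
Let $d=1$ and $\cL=A_1-I$, which generates a unimodal process. Let $D=(-\frac14,\frac14)$ and $f(x)=\P_x(X_{\tau_D}>1)$. For $x\in D$ we have
\[
 f(x)=\frac12\int_{x-1}^{x+1}f(y)\,dy=\frac12\int_Df(y)\,dy+\frac12\max(x,0).
\]
So $f$ is bounded and harmonic in $D$, but it is not differentiable at $0$. Lipschitz continuity is therefore the exact regularity in the class of unimodal processes.

\appendix
\section{An integral estimate}

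\begin{Lem}\label{lem:app}
Let $\Theta_k$ be given by \eqref{eq:theta}. There is an absolute constant $C$ such that for $k\ge6$
\[
 \int_0^\infty(se^{1-s})^{k/2}e^s(1+s)s^{-3/2}\,\Theta_k(s)\,ds\le\frac Ck .
\]
\end{Lem}

\begin{proof}
Let $\gamma(s)=se^{1-s}\le1$. We have $\gamma(s)^2e^s(1+s)s^{-3/2}\le Ce^{-s/2}$ and $\frac k2-2\ge\frac k6$. So the integrand is at most $C\gamma(s)^{k/6}e^{-s/2}\Theta_k(s)$.

For $s>\frac32$ we use $\Theta_k\le1$ and $\gamma(s)\le\gamma(\frac32)<1$. This part of the integral is exponentially small in $k$.

For $s\le\frac32$, every $a$ in \eqref{eq:theta} equals $\cos\theta_0$ for some $\theta_0\in[\frac\pi6,\frac{5\pi}6]$. Then $|\cos\theta-\cos\theta_0|\ge c|\theta-\theta_0|$ on $[0,\pi]$, and so $\Theta_k(s)\le Ck^{-1/2}$. In the same range $\gamma(s)\le e^{-c(s-1)^2}$, which gives $\int_0^{3/2}\gamma(s)^{k/6}\,ds\le Ck^{-1/2}$.
\end{proof}

\begin{thebibliography}{DFSS}

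\bibitem[ABR]{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, New York, 2001.

\bibitem[Ba]{Ba} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7} (1938), 36--44.

\bibitem[BL]{BL} R. F. Bass and D. A. Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. \textbf{17} (2002), 375--388.

\bibitem[Be]{Be} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, Cambridge, 1996.

\bibitem[Bl]{Bl} S. Blatt, \emph{Analyticity for solution of integro-differential operators}, arXiv:2009.07673.

\bibitem[DFSS]{DFSS} A. Dall'Acqua, S. Fournais, T. {\O}stergaard S{\o}rensen and E. Stockmeyer, \emph{Real analyticity of solutions to Schr\"odinger equations involving fractional Laplacians}, arXiv:1209.3885.

\bibitem[Do]{Do} J. L. Doob, \emph{Classical potential theory and its probabilistic counterpart}, Springer, New York, 1984.

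\bibitem[Gr]{Gr} T. Grzywny, \emph{On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes}, Potential Anal. \textbf{41} (2014), 1--29.

\bibitem[GK]{GK} T. Grzywny and M. Kwa\'snicki, \emph{Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes}, Stochastic Process. Appl. \textbf{128} (2018), 1--38; arXiv:1611.10304.

\bibitem[JW]{JW} S. Jarohs and T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. \textbf{195} (2016), 273--291.

\bibitem[KaM]{KaM} M. Kassmann and A. Mimica, \emph{Intrinsic scaling properties for nonlocal operators}, J. Eur. Math. Soc. \textbf{19} (2017), 983--1011.

\bibitem[KiM]{KiM} P. Kim and A. Mimica, \emph{Harnack inequalities for subordinate Brownian motions}, Electron. J. Probab. \textbf{17} (2012), no. 37, 1--23.

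\bibitem[KR]{KR} T. Kulczycki and M. Ryznar, \emph{Gradient estimates of harmonic functions and transition densities for L\'evy processes}, Trans. Amer. Math. Soc. \textbf{368} (2016), 281--318.

\bibitem[KRS]{KRS} A. E. Kyprianou, V. Rivero and R. Song, \emph{Convexity and smoothness of scale functions and de Finetti's control problem}, J. Theoret. Probab. \textbf{23} (2010), 547--564; arXiv:0801.1951.

\bibitem[MM]{MM} J. Malmquist and M. Murugan, \emph{Counterexamples to elliptic Harnack inequality for isotropic unimodal L\'evy processes}, preprint.

\bibitem[Mi]{Mi} A. Mimica, \emph{On harmonic functions of symmetric L\'evy processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 214--235; arXiv:1109.3676.

\bibitem[SSV]{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein functions. Theory and applications}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem[Si]{Si} J. Siciak, \emph{Holomorphic continuation of harmonic functions}, Ann. Polon. Math. \textbf{29} (1974), 67--73.

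\bibitem[SV1]{SV1} R. Song and Z. Vondra\v cek, \emph{Potential theory of subordinate killed Brownian motion in a domain}, Probab. Theory Related Fields \textbf{125} (2003), 578--592.

\bibitem[SV2]{SV2} R. Song and Z. Vondra\v cek, \emph{On the relationship between subordinate killed and killed subordinate processes}, Electron. Commun. Probab. \textbf{13} (2008), 325--336.

\bibitem[SW]{SW} A. Strohmaier and A. Waters, \emph{Analytic properties of heat equation solutions and reachable sets}, arXiv:2006.05762.

\end{thebibliography}

\end{document}
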